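\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Haar}{\mathsf H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{First-order bulk transition in three- and four-dimensional lattice gauge theories with the Wilson action}
\author{Claude}
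\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Wilson's lattice gauge theory has a first-order phase transition in any fixed dimension $d\ge3$, for all but finitely many choices of a compact simple Lie group and a non-trivial irreducible representation other than the defining representation of a classical group. This includes the four-dimensional $SU(N)/\Z_N$ theory at large finite $N$, whose bulk transition has been predicted since the early 1980s. That transition persists for the mixed fundamental--adjoint action. Earlier proofs in these dimensions needed a finite gauge group or an action raised to a high power.

We use reflection positivity and the Dobrushin--Shlosman criterion. The cost of an interface comes from an inequality showing that the pressure is a convex function of the dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

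In 2003, van Enter and Shlosman \cite{vES} found the first lattice gauge theories with a continuous gauge group in which a first-order transition could be proved. They raised the usual plaquette action to a power $p$, and observed: ``Our proof only gives results for very high $p$.'' Wilson's action \cite{Wilson} has no such adjustable power. It is the character of a representation of the gauge group. Simulations have long shown first-order transitions for this action, but we know of no proof, for any connected gauge group, in dimension three or four. We give one here, for almost every representation other than the defining ones.

The mathematical question is whether the infinite-volume pressure fails to be differentiable in the coupling $\beta$. At such a point the mean plaquette jumps and two translation-invariant Gibbs measures coexist. Since the lattice is infinite in all directions, this is called a \emph{bulk} transition.

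\subsection{History of the bulk transition}

\paragraph{Origin of the problem}

In 1981, Greensite and Lautrup \cite{GL} and Halliday and Schwimmer \cite{HS} found numerically a first-order transition in the four-dimensional $SO(3)$ theory. Creutz and Moriarty \cite{CM} found the same for $SU(N)/\Z_N$ with several larger values of $N$. In these theories the action is the adjoint character. Bhanot and Creutz \cite{BC} added the fundamental character and followed the transition into the plane of the two couplings. Makeenko and Polikarpov \cite{MP} analyzed this phase diagram at $N=\infty$.

A singularity at $N=\infty$ need not survive at finite $N$. In two dimensions the limiting pressure is singular \cite{GW}, while the pressure at each finite $N$ is analytic.

\paragraph{Mathematical state-of-the-art}

The pressure is analytic for small $\beta$ \cite{OS}. A deconfining transition is known for $U(1)$ in four dimensions \cite{Guth,FS}, and for $SU(N)$ on lattices of finite temporal extent \cite{BS}. These results do not determine the order of the transition. Recent work treats confinement in three dimensions \cite{Ch26} and transitions in models with a Higgs field \cite{Fo26}.

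First-order transitions were proved by Koteck\'y and Shlosman \cite{KS} for Potts gauge theories with many states, and in \cite{vES} for the high powers mentioned above. In both cases the action is a deep and narrow well, and crude counts of energy and entropy suffice. The adjoint action of $SU(N)$ is quadratic in the trace and does not become narrow as $N$ grows.

\paragraph{The present work}

Our starting point is the proof by He, Jauslin, Lebowitz and Peled \cite{HJLP} of a liquid-vapor transition in their box model. There a large parameter multiplies the free energy. Reflection positivity turns bounds on the \emph{leading order} of constrained pressures into a Peierls estimate, and the Dobrushin--Shlosman criterion \cite{DS} gives coexistence without a construction of either phase. We follow this scheme, with a large parameter supplied by the group and the representation.

In \cite{HJLP} the limiting pressure is explicit and a gradient term pays for interfaces. We have neither. Instead we observe that an interface, once spread over the lattice by reflections, cuts the system into copies of the theory in dimension $d-1$. So it is enough to show that this theory orders at a strictly larger coupling than the theory in dimension $d$. For $d=3$ this follows from a computation on one cube. Convexity of the pressure in the dimension then carries it to every $d$.

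For a fixed group and a large representation the character is a narrow well, and the mechanism is that of \cite{KS,vES}. The hardest case is the opposite one, that of the adjoint and the other two-index representations.

\subsection{Wilson's model}

\subsubsection{Formal description of the model}

Let $G$ be a compact group. We write $\Haar$ for its Haar probability measure and for products of it. Given a non-trivial irreducible unitary representation $V$ with character $\chi_V$, set
\[
\phi:=\Re\chi_V/\dim V .
\]
Let $\Lambda_L=(\Z/L\Z)^d$, with $L$ always a multiple of $4$. A configuration assigns $U_\ell\in G$ to each oriented link $\ell$, the reversed link carrying the inverse. Let $\cP$ be the set of the $\binom d2L^d$ plaquettes and let $U_p$ be the product around $p$. Define
\[
S:=\sum_{p\in\cP}\phi(U_p),\qquad Z_{d,L}(\beta):=\int e^{\beta S}\,d\Haar,\qquad
P_d(\beta):=\lim_{L\to\infty}L^{-d}\log Z_{d,L}(\beta).
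\]
The Gibbs measure $\P_\beta$ on the torus has density $e^{\beta S}/Z_{d,L}(\beta)$. The pressure $P_d$ is convex and does not depend on boundary conditions. Let $E_-(\beta)\le E_+(\beta)$ be the left and right derivatives of $P_d/\binom d2$. Each is the mean of $\phi(U_p)$ in a translation-invariant Gibbs measure on $\Z^d$, obtained as a limit of torus measures with couplings tending to $\beta$ from the corresponding side.

\subsubsection{Main results}

Call $(G,V)$ \emph{admissible} if $G$ is a compact, connected, simply connected simple Lie group and $V$ is a non-trivial irreducible representation, other than the defining representation on $\C^N$ of $SU(N)$, $SO(N)$ or $Sp(N/2)$, or its dual. Pairs are counted up to isomorphism. The pressure depends only on the image of $G$ in $U(V)$, so quotients such as $SU(N)/\Z_N$ are included.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is $c>0$ such that, for all but finitely many admissible pairs, there is $\beta_c>0$ with
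\[
E_+(\beta_c)-E_-(\beta_c)\ge c .
\]
In particular, at $\beta_c$ there are two translation-invariant Gibbs measures with different values of the mean plaquette.
\end{theorem}

The theorem covers the adjoint representations of the classical groups of large rank, the spinor representations of $Spin(N)$ for large $N$, and $SU(2)$ with any sufficiently large spin. For the mixed action we have a more detailed statement. Here and below, $\tr$ is the trace divided by the dimension.

\begin{theorem}\label{thm:mixed}
For every $d\ge3$ there is $c>0$ with the following property. For every $t>0$ there is $\epsilon>0$ such that, if $N\ge1/\epsilon$ and $|\beta_F|\le\epsilon$, then for some $\beta_A\in[0,1-10^{-4}]$ the $SU(N)$ theory with weight
\[
\exp\sum_p\Big(\beta_F N\Re\Tr U_p+\beta_A|\Tr U_p|^2\Big)
\]
has two translation-invariant Gibbs measures, one with $\E|\tr U_p|^2\le t$ and one with $\E|\tr U_p|^2\ge c$.
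\end{theorem}

\begin{remark}
\begin{enumerate}
\item The condition $d\ge3$ is necessary, since $P_2(\beta)=\log\int_G e^{\beta\phi}\,d\Haar$ is analytic.
\item We prove nothing about the defining representations. For $SU(N)$ in $d=3$, simulations indicate that there is no first-order transition \cite{BT}, so they should be excluded there. In $d=4$ a transition is expected for large $N$, and this remains open.
\item We do not identify the finite exceptional set. Thus no single pair, such as $SO(3)$ with spin one, is decided. We also make no claim about confinement in either phase.
\end{enumerate}
\end{remark}

\subsection{The plaquette model and a condition for first-order phase transition}

\subsubsection{The plaquette model}

A \emph{plaquette model} consists of a compact metrizable group $G$ and a continuous positive-definite class function $\phi:G\to[-1,1]$ with $\int\phi\,d\Haar=0$. Wilson's model is an example. We keep the notation above. Jensen's inequality, applied to all the plaquettes or to those containing one given direction, gives
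\begin{equation}\label{eq:mono}
Z_{d,L}(\beta)\ge1,\qquad P_{d+1}(\beta)\ge P_d(\beta).
\end{equation}
The case $h=0$ of the next result says that $P_d$ is convex in $d$.

\begin{theorem}\label{thm:convex}
In every plaquette model, for $j\ge3$ and $\beta,h\ge0$,
\[
2P_j\Big(\beta+\frac{j-2}{2j}\,h\Big)\le P_{j+1}(\beta)+P_{j-1}(\beta+h).
\]
\end{theorem}

We also allow a \emph{perturbation}: a continuous real class function $\psi$ with $\psi(g^{-1})=\psi(g)$, which multiplies the weight by $\exp\sum_p\psi(U_p)$. When a perturbation is present, $\P_\beta$ and $E_\pm$ refer to the perturbed model. The symbols $Z_{d,L}$ and $P_d$ always refer to the unperturbed one.

\subsubsection{First-order phase transition}

Fix $d\ge3$ and consider a sequence of plaquette models indexed by $k$. We omit $k$ from the notation.

\begin{assumption}\label{as}
There are numbers $B=B_k\to\infty$ and a constant $t_1\in(0,1)$ such that, as $k\to\infty$:
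\begin{enumerate}
\item One plaquette does not order at coupling $B$: $P_2(B)=o(B)$.
\item The disordered state is locally stable at coupling $B$:
\[
\limsup_{L\to\infty}L^{-d}\log\int e^{BS}\,\mathbf 1\{\phi(U_p)\le t_1\text{ for all }p\}\,d\Haar\le o(B).
\]
\item The three-dimensional model orders earlier: $\liminf P_3(bB)/B>0$ for some $b\in(0,1)$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:general}
Suppose Assumption~\ref{as} holds and the perturbations satisfy $\|\psi\|_\infty=o(B)$. Let $c:=t_1/(2^{d+1}d^3)$ and $t>0$. For all large $k$ there is $\beta_c\in[0,B]$ with $E_-(\beta_c)\le2t$ and $E_+(\beta_c)\ge c$.
\end{theorem}

\section{The Dobrushin--Shlosman criterion}

We prove the form of the criterion that we need. The argument is that of \cite{DS,KS} and \cite[Section 2]{HJLP}, carried out in finite volume.

Fix $0<t<t_1$. For $x\in\Lambda_L$, let $m_x$ be the maximum of $\phi(U_p)$ over the plaquettes of the cube $x+\{0,1\}^d$. Call this cube \emph{disordered} if $m_x\le t$, \emph{intermediate} if $t<m_x\le t_1$, and \emph{ordered} if $m_x>t_1$. Write $\bar\phi:=S/|\cP|$.

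\begin{theorem}\label{thm:DS}
Consider one plaquette model, possibly perturbed. Let $\beta_+,c>0$, $4t\le\alpha\le\frac14$ and $\delta:=\alpha t/8$. Suppose that for all large $L$, all $x,y\in\Lambda_L$ and all $\beta\in[0,\beta_+]$:
\begin{enumerate}
\item $\P_\beta(t<m_x\le t_1)\le\delta$ and $\P_\beta(m_x\le t<m_y)\le\delta$;
\item $\P_\beta(\text{at least half of the cubes are ordered, and }\bar\phi<c)\le\delta$;
\item $\P_0(m_x>t)\le\alpha\le\P_{\beta_+}(m_x>t)$.
\end{enumerate}
Then $E_-(\beta_c)\le2t$ and $E_+(\beta_c)\ge c$ for some $\beta_c\in[0,\beta_+]$.
\end{theorem}

\begin{proof}
Let $\Pi$ be the fraction of cubes that are not disordered. By Item 3 and continuity, $\E\Pi=\alpha$ at some $\beta_L\in[0,\beta_+]$. We work at this coupling. Item 1 gives $\E[\Pi(1-\Pi)]\le\delta$, so $\P(t\le\Pi\le1-t)\le2\delta/t=\alpha/4$. Since $\E\Pi=\alpha$,
\[
\P(\Pi>1-t)\ge\alpha-t-\frac\alpha4\ge\frac\alpha2,\qquad
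\P(\Pi<t)\ge1-\frac{\alpha}{1-t}-\frac\alpha4\ge\frac12 .
\]
If $\Pi<t$ then $\bar\phi\le2t$. If $\Pi>1-t$ and at most a quarter of the cubes are intermediate, then at least half are ordered. By Markov's inequality and Items 1 and 2,
\[
\P(\bar\phi\le2t)\ge\tfrac12,\qquad \P(\bar\phi\ge c)\ge\tfrac\alpha2-5\delta\ge\tfrac\alpha4 .
\]
Hence, for $s>0$, changing $\beta_L$ to $\beta_L+s$ multiplies the partition function by at least $\frac\alpha4e^{sc|\cP|}$. Changing it to $\beta_L-s$ multiplies it by at least $\frac12e^{-2st|\cP|}$. The finite-volume pressures are uniformly Lipschitz in $\beta$. Let $L\to\infty$ along a subsequence with $\beta_L\to\beta_c$, and then let $s\downarrow0$.
\end{proof}

\section{Phase co-existence in the plaquette model}

\subsection{Reflection positivity and chessboard estimate}

The measure $\P_\beta$ is reflection positive with respect to hyperplanes through sites. Indeed, given the links in an antipodal pair of such hyperplanes, the two halves of the torus are independent and their laws are mirror images. This implies the following standard estimate \cite{FILS,Biskup}, used for gauge theories in \cite{KS}.

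Let $R=\prod_i[0,r_i]$ with $r_i\in\{1,2\}$. Reflections in the hyperplanes $x_i\in r_i\Z$ tile the torus by copies of $R$. If an event $\cA$ depends only on the links in $R$, let $\cA_\tau$ be its reflected copy in the tile $\tau$. The \emph{disseminated} event is $\widehat\cA:=\bigcap_\tau\cA_\tau$, and we set $\|\cA\|:=\P_\beta(\widehat\cA)^{r_1\cdots r_d/L^d}$.

\begin{lemma}[Chessboard estimate]\label{lem:chess}
For distinct tiles $\tau_1,\dots,\tau_m$ and events $\cA^1,\dots,\cA^m$ depending on the links in $R$,
\[
\P_\beta\Big(\bigcap_i\cA^i_{\tau_i}\Big)\le\prod_i\|\cA^i\| .
\]
\end{lemma}

We use two more standard inequalities. Each link lies in $2(d-1)$ plaquettes, so Finner's generalized H\"older inequality \cite{Finner} gives, for $F_p:G\to[0,\infty)$,
\begin{equation}\label{eq:finner}
\int\prod_pF_p(U_p)\,d\Haar\le\prod_p\|F_p\|_{L^{2(d-1)}(G)} .
\end{equation}
For probability measures $\nu,\nu'$ and bounded $F$, the Gibbs variational inequality reads
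\begin{equation}\label{eq:gibbs}
\log\int e^F\,d\nu'\ge\int F\,d\nu-D(\nu\,\|\,\nu'),
\end{equation}
where $D$ is relative entropy. We write $D(\nu):=D(\nu\,\|\,\Haar)$.

\subsection{Proof of Theorem \ref{thm:convex}}

For real symmetric kernels, write $K\succeq K'$ if $K-K'$ is positive semi-definite. By Schur's product theorem, $K_i\succeq K_i'\succeq0$ implies $\prod_iK_i\succeq\prod_iK_i'$. The function $\zeta$ in the next lemma is a variant of Sinkhorn's scaling factor \cite{Sinkhorn}.

\begin{lemma}\label{lem:rankone}
Let $K\succeq0$ be a continuous, strictly positive kernel on a compact metric space, and let $\pi$ be a probability measure. There is a continuous $\zeta>0$ such that
\[
K\succeq\zeta\otimes\zeta\qquad\text{and}\qquad\iint\frac{K(A,A')}{\zeta(A)\zeta(A')}\,\pi(dA)\,\pi(dA')\le1 .
\]
\end{lemma}

\begin{proof}
For a non-zero finite positive measure $\omega$, let $K\omega:=\int K(\cdot,A')\,\omega(dA')$ and
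\[
J(\omega):=2\int\log K\omega\,d\pi-\log\int K\omega\,d\omega .
\]
This functional is invariant under scaling and weakly continuous on probability measures, so it has a maximizer $\omega$. Scale it so that $\int K\omega\,d\omega=1$, and put $\zeta:=K\omega$. The Cauchy--Schwarz inequality for the form $K$ gives $K\succeq\zeta\otimes\zeta$. For any finite positive measure $\omega'$, the derivative of $J(\omega+s\omega')$ at $s=0$ is non-positive. That is, $\int(K\omega'/\zeta)\,d\pi\le\int\zeta\,d\omega'$. Take $\omega'=\pi/\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
For configurations $U,U'$ on the $i$-dimensional torus, let $S_i(U)$ be the action and let
\[
K_i(U,U'):=\int\prod_{\ell=(x,y)}e^{\beta\phi(U_\ell W_yU_\ell'^{-1}W_x^{-1})}\,\Haar(dW).
\]
The $W_x$ are the links joining two parallel copies of this torus. Then $Z_{j+1,L}(\beta)=\Tr T^L$ for the transfer operator
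\[
T(U,U'):=e^{\beta S_j(U)/2}\,K_j(U,U')\,e^{\beta S_j(U')/2}.
\]
Write $U^g_{(x,y)}:=g_xU_{(x,y)}g_y^{-1}$. The substitution $W_x=g_x^{-1}g_x'$ gives
\begin{equation}\label{eq:K}
K_i(U,U')=\iint\prod_\ell\exp\Big(\beta\phi\big(U^g_\ell\,(U'^{g'}_\ell)^{-1}\big)\Big)\,\Haar(dg)\,\Haar(dg').
\end{equation}
Since $\phi$ is positive definite, each factor is $\succeq1$, the constant kernel. In particular $K_i\succeq0$.

Slice the $j$-dimensional torus into layers indexed by $z\in\Z/L\Z$. Let $A_z$ denote the links in layer $z$, and $W^z$ those joining it to layer $z+1$. Replacing the factors of the joining links in \eqref{eq:K} by $1$, we get
\[
K_j(U,U')\succeq\prod_zK_{j-1}(A_z,A'_z).
\]

Put $\beta':=\beta+\frac{j-2}{2j}h$. Let $\mu$ be the Gibbs measure on the $j$-dimensional torus at coupling $\beta'$, let $v$ be its mean of $\phi(U_p)$, and let $\pi$ be the law of $A_0$ under $\mu$. Take $\zeta$ from Lemma~\ref{lem:rankone} for $K_{j-1}$ and $\pi$. Then $T\succeq F\otimes F$, where $F:=e^{\beta S_j/2}\prod_z\zeta(A_z)$. So $\|T\|\ge\int F^2\,d\Haar$, and \eqref{eq:gibbs} yields
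\begin{equation}\label{eq:c1}
\frac1L\log Z_{j+1,L}(\beta)\ge\beta\binom j2L^jv-D(\mu)+2L\int\log\zeta\,d\pi .
\end{equation}

Let $X$ be the relative entropy of the law of $(A_0,W^0,A_1)$ with respect to $\pi\otimes\Haar\otimes\pi$. There are $(j-1)L^{j-1}$ plaquettes between the two layers. Apply \eqref{eq:gibbs} to $\beta$ times their action minus $\log\zeta(A_0)+\log\zeta(A_1)$. By the second property of $\zeta$,
\begin{equation}\label{eq:c2}
2\int\log\zeta\,d\pi\ge\beta(j-1)L^{j-1}v-X .
\end{equation}

Now reveal $A_0,(W^0,A_1),\dots,(W^{L-2},A_{L-1})$ in this order. Relative to Haar measure, the conditional relative entropy of $(W^z,A_{z+1})$ given $A_z$ is $X+D(\pi)$. Conditioning on more can only increase it. The chain rule therefore gives $D(\mu)\ge LD(\pi)+(L-1)X$. Since $D(\mu)=O(L^j)$,
\begin{equation}\label{eq:c3}
LX\le D(\mu)-LD(\pi)+O(L^{j-1}).
\end{equation}
Finally, by \eqref{eq:gibbs},
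\begin{equation}\label{eq:c4}
D(\pi)\ge(\beta+h)\binom{j-1}2L^{j-1}v-\log Z_{j-1,L}(\beta+h).
\end{equation}
Combine \eqref{eq:c1}--\eqref{eq:c4}. The coefficient of $L^jv$ is
\[
\beta\binom j2+\beta(j-1)+(\beta+h)\binom{j-1}2=2\beta'\binom j2,
\]
and $\beta'\binom j2L^jv-D(\mu)=\log Z_{j,L}(\beta')$. Thus
\[
\frac1L\log Z_{j+1,L}(\beta)\ge2\log Z_{j,L}(\beta')-L\log Z_{j-1,L}(\beta+h)-O(L^{j-1}).
\]
Divide by $L^j$ and let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

\subsubsection{Separation of the thresholds}

It suffices to prove the conclusion along a further subsequence of any given subsequence. By the Arzel\`a--Ascoli theorem, we may thus assume that
\[
p_j(b):=\lim_kP_j(bB)/B
\]
exists for $2\le j\le d$ and $b\in[0,1]$. Each $p_j$ is continuous and non-decreasing, with $p_j(0)=0$. Let $b_j:=\max\{b\in[0,1]:p_j(b)=0\}$.

\begin{lemma}\label{lem:strict}
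We have $1=b_2>b_3>\dots>b_d$.
\end{lemma}

\begin{proof}
Items 1 and 3 of Assumption~\ref{as} give $1=b_2>b_3$, and \eqref{eq:mono} gives $b_j\ge b_{j+1}$. Suppose that $3\le j<d$ and $b_{j-1}>b_j$. Then $h:=b_{j-1}-b_{j+1}>0$, and Theorem~\ref{thm:convex} shows that
\[
2p_j\Big(b_{j+1}+\frac{j-2}{2j}h\Big)\le p_{j+1}(b_{j+1})+p_{j-1}(b_{j-1})=0 .
\]
Hence $b_j>b_{j+1}$.
\end{proof}

Fix $b_+\in(b_d,b_{d-1})$ and set
\[
\beta_+:=b_+B,\qquad\gamma:=1-\frac{b_+}{b_{d-1}},\qquad\kappa:=\frac1{2^{d+1}d},\qquad\alpha:=\frac{p_d(b_+)}{4d^2}\in\Big(0,\frac14\Big).
\]
Note that $c=\kappa t_1/d^2$. Decreasing $t$, we may assume that $t\le\alpha/4$ and $d^2t\le\gamma\kappa t_1/2$. Below, $o(\cdot)$ refers to the limit $L\to\infty$ followed by $k\to\infty$, uniformly in $\beta\in[0,\beta_+]$.

\subsubsection{Verification of key estimates}

\begin{lemma}\label{lem:haar}
Fix $s\in(0,1)$. For large $k$ and all $L$,
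\[
\Haar(m_x>s\text{ for at least half of the }x)\le e^{-\kappa sBL^d}.
\]
\end{lemma}

\begin{proof}
For large $k$, Item 1 of Assumption~\ref{as} gives $\Haar(\phi>s)\le e^{P_2(B)-sB}\le e^{-sB/2}$. A plaquette lies in $2^{d-2}$ cubes. So on the event in question at least $2^{1-d}L^d$ plaquettes have $\phi(U_p)>s$. By \eqref{eq:finner} and a union bound, its probability is at most
\[
2^{|\cP|}\exp\Big(-\frac{sBL^d}{2^{d+1}(d-1)}\Big).
\]
The claim follows because $B\to\infty$.
\end{proof}

By \eqref{eq:mono} and $\|\psi\|_\infty=o(B)$, every event $\cA$ satisfies
\begin{equation}\label{eq:crude}
\P_\beta(\cA)\le e^{o(B)L^d}\int_\cA e^{\beta S}\,d\Haar .
\end{equation}
For $\beta\in[0,\beta_+]$ and any $\beta'\ge b_{d-1}B$, H\"older's inequality then gives
\begin{equation}\label{eq:holder}
\P_\beta(\cA)\le e^{o(B)L^d}\,\max\Big\{1,\int_\cA e^{\beta'S}\,d\Haar\Big\}\,\Haar(\cA)^\gamma .
\end{equation}

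A \emph{domino} is a pair of cubes sharing a facet. Consider three events:
\begin{itemize}
\item $\cA^1$: a given cube is intermediate;
\item $\cA^2$: in a given domino, the first cube is disordered and the second is intermediate;
\item $\cA^3$: in a given domino, the first cube is disordered and the second is ordered.
\end{itemize}

\begin{proposition}\label{prop:norms}
We have $\|\cA^i\|=o(1)$ for $i=1,2,3$.
\end{proposition}

\begin{proof}
On $\widehat{\cA^1}$ and on $\widehat{\cA^2}$, every plaquette has $\phi(U_p)\le t_1$, and $m_x>t$ for at least half of the cubes. Use \eqref{eq:holder} with $\beta'=B$, Item 2 of Assumption~\ref{as}, and Lemma~\ref{lem:haar}. Both events have probability at most $\exp(-(\gamma\kappa t-o(1))BL^d)$.

For $\cA^3$, let the domino be $[0,2]\times[0,1]^{d-1}$ and take $\beta'=b_{d-1}B$. On $\widehat{\cA^3}$, the cubes with $x_1\equiv0,3\pmod4$ are disordered and the others are ordered. Call a layer $\{x_1=z\}$ \emph{central} if $z\equiv2\pmod 4$. Every plaquette without a vertex in a central layer lies in a disordered cube, so its weight is at most $e^{\beta't}$. Insert this bound and drop all constraints.

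Each link in a layer next to a central layer now occurs in exactly one remaining plaquette. Integrating it gives a factor $e^{P_2(\beta')}$. What is left is $L/4$ independent copies of the model in dimension $d-1$. Therefore
\[
\int_{\widehat{\cA^3}}e^{\beta'S}\,d\Haar\le e^{\beta't|\cP|}\;e^{(d-1)L^dP_2(\beta')/2}\;Z_{d-1,L}(\beta')^{L/4}\le e^{(d^2t+o(1))BL^d},
\]
where we used $p_2(b_{d-1})=p_{d-1}(b_{d-1})=0$. Half of the cubes are ordered, so \eqref{eq:holder} and Lemma~\ref{lem:haar} give
\[
\P_\beta(\widehat{\cA^3})\le\exp\big(-(\gamma\kappa t_1-d^2t-o(1))BL^d\big).
\]
By our choice of $t$, $\gamma\kappa t_1-d^2t>0$.
\end{proof}

We now check the three hypotheses of Theorem~\ref{thm:DS} for large $k$.

\paragraph{Item 1.} The first bound follows from $\|\cA^1\|=o(1)$. For the second, $x$ can be joined to $y$ by changing one coordinate at a time. At the cost of a factor $d$, we may therefore assume that $x$ and $y$ lie in a common two-dimensional coordinate plane. View this plane as an $L\times L$ square grid.

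If $m_x\le t<m_y$, there is a minimal edge cutset separating $x$ from $y$ in the grid, each of whose edges is a domino with exactly one disordered cube. A minimal cutset with $m$ edges is dual to a simple circuit, or to a simple path between boundary points, which passes within distance $2m$ of $x$ or $y$. So there are at most $C^m$ of them, with $C$ an absolute constant.

At least $m/4$ of the dominoes in the cutset have the same direction and parity, and so belong to one tiling. Each of them realizes $\cA^2$, $\cA^3$ or a mirror image of one of these. With $q:=2\|\cA^2\|+2\|\cA^3\|=o(1)$, Lemma~\ref{lem:chess} bounds the probability by $\sum_{m\ge1}C^mq^{m/4}=o(1)$.

\paragraph{Item 2.} By \eqref{eq:crude} and Lemma~\ref{lem:haar}, the probability is at most
\[
\exp\big(o(B)L^d+Bc|\cP|-\kappa t_1BL^d\big).
\]
This is $o(1)$ because $c|\cP|\le\kappa t_1L^d/2$.

\paragraph{Item 3.} Lemma~\ref{lem:chess}, \eqref{eq:crude} and Lemma~\ref{lem:haar} give $\P_0(m_x>t)\le e^{o(B)-\kappa tB}=o(1)$. The logarithm of the perturbed partition function is convex in $\beta$, and it differs from $\log Z_{d,L}(\beta)$ by $o(B)L^d$. Hence
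\[
\E_{\beta_+}\bar\phi\ge\frac{p_d(b_+)}{b_+\binom d2}-o(1)\ge4\alpha-o(1).
\]
Since $\E_{\beta_+}\bar\phi\le t+\P_{\beta_+}(m_x>t)$ and $t\le\alpha/4$, the last probability exceeds $\alpha$ for large $k$ and $L$.

Theorem~\ref{thm:general} now follows from Theorem~\ref{thm:DS}. \qed

\section{Phase co-existence in Wilson's model}

\subsection{Deduction of Theorems \ref{thm:main} and \ref{thm:mixed}}

Let $\epsilon_0:=10^{-4}$.

\begin{proposition}\label{prop:verify}
Let $d\ge3$. Every sequence of distinct admissible pairs has a subsequence satisfying Assumption~\ref{as}. The adjoint representations of $SU(N)$ satisfy it as $N\to\infty$, with $B=(1-\epsilon_0)(N^2-1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, there are distinct admissible pairs along which $\sup_{\beta>0}(E_+(\beta)-E_-(\beta))\to0$. Pass to the subsequence given by Proposition~\ref{prop:verify}. Theorem~\ref{thm:general}, with $\psi=0$ and $t=c/4$, gives a jump of size at least $c/2$ for large $k$. It occurs at $\beta_c>0$, since the pressure is analytic near $0$ \cite{OS}. This is a contradiction.
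\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
For the adjoint representation, $\phi=(|\Tr U|^2-1)/(N^2-1)$. So $\beta_A=\beta/(N^2-1)$ and $|\tr U|^2=\phi+O(N^{-2})$. Take $c$ to be half the constant of Theorem~\ref{thm:general}. If the statement fails for some $t$, it fails along a sequence with $N\to\infty$ and $\beta_F\to0$. Then $\psi:=\beta_FN\Re\Tr U$ is $o(B)$, and Theorem~\ref{thm:general} with $t/4$ in place of $t$ gives a contradiction.
\end{proof}

\subsection{Verifying Assumption \ref{as}}

Let $\g$ be the Lie algebra of $G$ and $n:=\dim G$. Unless stated otherwise, the inner product on $\g$ is minus the Killing form. Let $\lambda$ be the highest weight of $V$, $\varrho$ the half-sum of the positive roots, and $\theta$ the highest root. The Casimir operator acts on $V$ as
\[
C_V:=(\lambda,\lambda+2\varrho).
\]
We use the following standard facts \cite{GoWa,BGL}.
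\begin{itemize}
\item $(\theta,\theta+2\varrho)=1$, and $|\theta|^2$ is the reciprocal of the dual Coxeter number. So $|\theta|\to0$ as the rank grows.
\item The Ricci curvature of $G$ is $\frac14$. Hence every non-trivial irreducible representation has Casimir eigenvalue at least $\frac14$ (Lichnerowicz). Also, $D(\nu)$ is at most twice the Fisher information of $\nu$ (Bakry--\'Emery).
\item By Weyl's integration formula, a Haar element is a uniform conjugate of an element of the maximal torus with density $|\mathcal W|^{-1}\prod_{\sigma}|e^{i\sigma}-1|$. Here $\mathcal W$ is the Weyl group and $\sigma$ runs over all roots. There are at least $2n/3$ roots.
\end{itemize}
When $G$ is classical, $u:=\tr U$ denotes the normalized trace in the defining representation $\C^N$. Concentration of measure \cite[Theorem 5.17]{Meckes} gives an absolute constant $a_0>0$ such that, for every $\eta>0$ and all large $N$,
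\begin{equation}\label{eq:conc}
\Haar(|\tr U|>\eta)+\Haar(|\tr U^2|>\eta)\le e^{-a_0\eta^2n}.
\end{equation}

Item 3 of the assumption comes from the following trial state.

\begin{lemma}\label{lem:cube}
Let $\nu$ be a probability measure on $G$, invariant under conjugation and inversion, and let $w:=\int\phi\,d\nu$. Then
\[
8P_3(\beta)\ge\beta(5w+w^5)-5D(\nu).
\]
\end{lemma}

\begin{proof}
We may assume $D(\nu)<\infty$. On the links of one three-dimensional cube, take the density $\prod_p\frac{d\nu}{d\Haar}(U_p)$, with the product over the five faces other than the top. The bottom face then has law $\nu$. Given the bottom and vertical links, the four side faces are independent with law $\nu$, because each contains its own top link. The relative entropy is $5D(\nu)$.

By Schur's lemma and inversion invariance, the $\nu$-average of $U$ acting on $V$ is $w$ times the identity. Averaging the four top links therefore replaces the top face by $w^4$ times a conjugate of the bottom face. So the mean of $\phi$ on the top face is $w^5$.

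Put independent copies of this measure on $L^3/8$ disjoint cubes, and Haar measure on the other links. Every other plaquette contains one of those links and has mean zero. Apply \eqref{eq:gibbs}.
\end{proof}

Most cases reduce to a tail bound for one plaquette. Let $M:=n\log(e+C_V)$.

\begin{lemma}\label{lem:tail}
Suppose that $M\to\infty$ and that, for some $a>0$ and every $t\in(0,1)$,
\begin{equation}\label{eq:tail}
\limsup_k M^{-1}\log\Haar(\phi>t)\le-at^{2/3}.
\end{equation}
Then a subsequence satisfies Assumption~\ref{as}.
\end{lemma}

\begin{proof}
Pass to a subsequence along which $q(b):=\lim P_2(bM)/M$ exists for all $b\ge0$. Let $b_*:=\sup\{b:q(b)=0\}$.

We first bound $b_*$ from above. Let $\nu_\tau$ be the heat kernel measure on $G$ at time $\tau$. Its Fisher information equals $-\frac d{d\tau}D(\nu_\tau)$, and is at most $n/(2\tau)$ by the Li--Yau inequality \cite{LY}. Hence $D(\nu_1)\le n$, and $D(\nu_\tau)\le n+\frac n2\log(1/\tau)$ for $\tau\le1$. At $\tau=1/(e+C_V)$ we get $D(\nu_\tau)\le\frac32M$ and $\int\phi\,d\nu_\tau=e^{-\tau C_V}\ge1/e$. By \eqref{eq:gibbs}, $q(5)\ge5/e-3/2>0$. So $b_*<5$.

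Splitting the range of $\phi$ into short intervals and using \eqref{eq:tail}, we have for $K\ge0$ and $s\in(0,1]$
\begin{equation}\label{eq:laplace}
\limsup_kM^{-1}\log\int_{\{\phi\le s\}}e^{KM\phi}\,d\Haar\le\max_{0\le t\le s}\big(Kt-at^{2/3}\big).
\end{equation}
The choice $s=1$, $K=a$ shows that $b_*\ge a$. Set $B:=b_*M$, so that Item 1 holds. Set $t_1:=\min\{\frac12,(a/10d)^3\}$. The right side of \eqref{eq:laplace} vanishes for $s=t_1$ and $K\le10d$. Since $2(d-1)b_*\le10d$, Item 2 follows from \eqref{eq:finner}.

For Item 3, choose $b<b_*<b'<5$ with $b(5+t_1^4)>5b'$. Let $\nu$ have density proportional to $e^{b'M\phi}$, and let $w=\int\phi\,d\nu$. Since $q(b')>0$, \eqref{eq:laplace} gives $\nu(\phi\le t_1)\to0$. Hence $\liminf w\ge t_1$. Also $D(\nu)=b'Mw-P_2(b'M)\le b'Mw$. By Lemma~\ref{lem:cube},
\[
8P_3(bM)/M\ge w\big(b(5+w^4)-5b'\big),
\]
and the right side has positive lower limit.
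\end{proof}

The next three lemmas are proved in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:char}
Let $\epsilon>0$, and let $n_\epsilon(U)$ be the number of eigenvalues $z$ of $\Ad_U$, counted with multiplicity, for which $|z-1|\ge\epsilon$. Then
\[
\frac{n_\epsilon(U)}{n}\,|\phi(U)|\le\frac1{\epsilon\sqrt{C_V}}+\frac4{\sqrt{C_V}}+4|\theta| .
\]
\end{lemma}

\begin{lemma}\label{lem:tensor}
Consider admissible pairs with rank tending to infinity and $C_V$ bounded. Along a subsequence, $V$ is a representation of $SU(N)$, $SO(N)$ or $Sp(N/2)$, and there are fixed integers $m,m'\ge0$ with $m+m'\ge2$ such that, uniformly on the group,
\begin{equation}\label{eq:tensor}
\phi=\Re\big(u^m\bar u^{m'}\big)+o(1).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:quad}
If $N\to\infty$ and \eqref{eq:tensor} holds with $m+m'=2$, then Assumption~\ref{as} holds with $B=(1-\epsilon_0)n$.
\end{lemma}

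\begin{proof}[Proof of Proposition~\ref{prop:verify}]
The statement on the adjoint representation is a case of Lemma~\ref{lem:quad}. For the general statement, we pass to a subsequence in one of three cases.

\emph{The group is fixed.} Then $|\lambda|\to\infty$ and $M\to\infty$. Every factor in Weyl's dimension formula is at least one, and the factor belonging to $\theta$ is at least a constant times $|\lambda|$. So $(\dim V)^2\ge c_GC_V$ for some $c_G>0$. Since $\int|\chi_V|^2\,d\Haar=1$, we have $\Haar(\phi>t)\le(t\dim V)^{-2}$. This gives \eqref{eq:tail} with $a=1/n$.

\emph{The rank and $C_V$ both tend to infinity.} Take $\epsilon=C_V^{-1/4}$ in Lemma~\ref{lem:char}. For fixed $t$ and large $k$, $\phi(U)>t$ forces $n_\epsilon(U)\le n/3$. Then at least $n/3$ roots satisfy $|e^{i\sigma}-1|<\epsilon$. By Weyl's integration formula,
\[
\Haar(\phi>t)\le2^n\epsilon^{n/3}=2^nC_V^{-n/12}.
\]
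This gives \eqref{eq:tail} with $a=1/12$.

\emph{The rank tends to infinity and $C_V$ is bounded.} Apply Lemma~\ref{lem:tensor}. If $m+m'=2$, use Lemma~\ref{lem:quad}. Otherwise $\phi\le|u|^3+o(1)$. Since $M/n$ is bounded, \eqref{eq:tail} follows from \eqref{eq:conc}.

Whenever \eqref{eq:tail} holds, Lemma~\ref{lem:tail} completes the proof.
\end{proof}

\subsection{Technical lemmas}\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
We identify elements of $G$ and $\g$ with the operators they define on $V$, and write $\|A\|_2^2:=\tr A^*A$. By Schur's lemma, $\|X\|_2^2=(C_V/n)|X|^2$ for $X\in\g$.

Let $\mathfrak m\subset\g$ be the $\Ad_U$-invariant subspace belonging to the eigenvalues with $|z-1|\ge\epsilon$. Let $(Y_b)$ be an orthonormal basis of $\mathfrak m$, and put $Q:=-\sum_bY_b^2$. Then $0\le Q\le C_V$ and $\tr Q=C_Vn_\epsilon(U)/n$. Since $U$ is unitary,
\begin{equation}\label{eq:split}
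|\phi(U)|\tr Q\le|\tr(UQ)|+\|Q-\tr Q\|_2 .
\end{equation}

\emph{The first term.} For $Y,Z\in\g$ and $Z':=U^{-1}ZU$, cyclicity of the trace gives $\tr(UYZ)=\tr(UZ'Y)$. Hence
\[
\tr\big(UY(Z-Z')\big)=\tr\big(U[Z',Y]\big).
\]
Choose $Z_b\in\mathfrak m$ with $Z_b-Z_b'=Y_b$. Then $|Z_b'|\le1/\epsilon$, and $\tr(UQ)=-\tr(UH)$ with $H:=\sum_b[Z_b',Y_b]\in\g$. For a unit vector $X\in\g$, the Hilbert--Schmidt norm of $\ad_X$ is $1$, so
\[
|(X,H)|=\Big|\sum_b(Z_b',\ad_XY_b)\Big|\le\sqrt n/\epsilon .
\]
Thus $|H|\le\sqrt n/\epsilon$ and $|\tr(UQ)|\le\|H\|_2\le\sqrt{C_V}/\epsilon$.

\emph{The second term.} Let $(X_a)$ be an orthonormal basis of $\g$. The group acts on operators on $V$ by conjugation, and only the scalars are invariant. The lower bound $\frac14$ on Casimir eigenvalues gives
\[
\|Q-\tr Q\|_2^2\le4\sum_a\|[X_a,Q]\|_2^2 .
\]
We have $[X_a,Q]=-T_a-T_a^*$, where $T_a:=\sum_b[X_a,Y_b]Y_b$.

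Consider the operator $\Omega:=\sum_a\ad_{X_a}\otimes X_a$ on $\g_\C\otimes V$. For $v\in V$, invariance of the inner product gives
\[
\Omega\sum_bY_b\otimes Y_bv=-\sum_aX_a\otimes T_av .
\]
Hence $\sum_a|T_av|^2\le\|\Omega\|^2\langle v,Qv\rangle\le C_V\|\Omega\|^2|v|^2$. It follows that $\|Q-\tr Q\|_2\le4\sqrt{C_V}\,\|\Omega\|$.

The Casimir operator of $\g_\C\otimes V$ is $1+C_V-2\Omega$. Its irreducible components have highest weights $\lambda+\sigma$, with $\sigma$ a root or zero. On such a component,
\[
2\Omega=1-2(\lambda,\sigma)-(\sigma,\sigma+2\varrho).
\]
Since $|(\sigma,\sigma+2\varrho)|\le(\theta,\theta+2\varrho)=1$ and $|\lambda|^2\le C_V$, we get $\|\Omega\|\le1+\sqrt{C_V}\,|\theta|$. Insert both bounds in \eqref{eq:split} and divide by $C_V$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tensor}]
We may assume that all the groups are classical and of one type. Write $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ in the usual coordinates.

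For $SU(N)$, shift the entries so that $\lambda_{\lceil N/2\rceil}=0$. Then
\[
C_V\ge2(\lambda,\varrho)=\frac1{2N}\sum_{i<j}(\lambda_i-\lambda_j)\ge\frac14\sum_i|\lambda_i| .
\]
For the other types, of rank $r$, the coordinate vectors have squared length at least $1/(4r+4)$, and $\varrho_i\ge r-i$. As $|\lambda_i|$ is non-increasing, Chebyshev's sum inequality gives
\[
C_V\ge\frac{r-1}{4r+4}\sum_i|\lambda_i| .
\]
So $\sum_i|\lambda_i|$ is bounded in all cases. For large rank this excludes half-integer weights. Along a subsequence, the positive and negative entries of $\lambda$ form fixed partitions, of sizes $m$ and $m'$ say, with $m'=0$ outside type $A$. Admissibility means that $m+m'\ge2$.

By Weyl's construction \cite{GoWa,Koike}, $V$ consists of the traceless tensors in $(\C^N)^{\otimes m}\otimes(\overline{\C^N})^{\otimes m'}$ with the corresponding Young symmetries. The traceless tensors have codimension $O(N^{m+m'-2})$, so ignoring this condition changes the character by at most that amount. In the Young symmetrizer, each permutation other than the identity has fewer than $m+m'$ cycles, and contributes $O(N^{m+m'-1})$ to the character. Hence, uniformly in $U$,
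\[
\chi_V(U)=c_\lambda(\Tr U)^m(\overline{\Tr U})^{m'}+O(N^{m+m'-1}),
\]
where $c_\lambda>0$ does not depend on $N$. Divide by the value at the identity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:quad}]
Note that $\phi\le|u|^2+o(1)$.

\emph{Item 1.} The moments of the trace count invariant tensors, and these are spanned by pairings \cite{GoWa}. Hence $\int|\Tr U|^{2j}\,d\Haar\le j!$ for $U(N)$, and so also for $SU(N)$. For $O(N)$ and $Sp(N/2)$ the bound is $(2j-1)!!$, and passing to $SO(N)$ costs at most a factor $2$. Summing the exponential series bounds $\int e^{B|u|^2}d\Haar$ by
\[
(1-B/N^2)^{-1}\qquad\text{or}\qquad2(1-2B/N^2)^{-1/2},
\]
respectively. Since $n\sim N^2$ in the first case and $n\sim N^2/2$ in the second, both bounds are $O(1)$.

\emph{Item 3.} Let $\vartheta_1,\dots,\vartheta_r$ be the standard angles on the maximal torus. For $SU(N)$ these are the first $N-1$ eigenangles. Choose them independently with density $(1+\cos\vartheta)/2\pi$, and let $\nu$ be the law of a uniform conjugate of the resulting element. By the law of large numbers, $u\to\frac12$ in probability, so $w=\int\phi\,d\nu\to\frac14$. Weyl's integration formula and the data processing inequality give
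\[
D(\nu)\le r\log2+\log|\mathcal W|-\sum_\sigma\E\log|e^{i\sigma}-1| .
\]
We have $-\log|e^{ix}-1|=\sum_{j\ge1}\cos(jx)/j$. So each root of the form $\pm\vartheta_i\pm\vartheta_j$ with $i\ne j$ contributes exactly $\frac14$. The other $O(r)$ roots have bounded densities on the circle and contribute $O(1)$ each. Hence $D(\nu)\le(\frac14+o(1))n$. By Lemma~\ref{lem:cube},
\[
\liminf 8P_3(bn)/n\ge b\Big(\frac54+4^{-5}\Big)-\frac54 .
\]
This is positive for $b>1280/1281$, and $1280/1281<1-\epsilon_0$.

\emph{Item 2.} We use integration by parts on one link, as in the derivation of the loop equations \cite{MM}. Put $\eta:=\epsilon_0/(8d)$ and $t_1:=\min\{\frac12,a_0\eta^2/(8d)\}$. Choose a smooth $f$ on $[0,1]$ with
\[
f(0)=0,\qquad0\le f'\le1,\qquad\min\{y,t_1\}\le f(y)\le2t_1 .
\]
Write $u_p:=\tr U_p$ and $y_p:=|u_p|^2$. If $\phi(U_p)\le t_1$, then $\phi(U_p)\le f(y_p)+o(1)$.

For $\beta\in[0,B]$, let $\E$ denote expectation for the weight $\exp(\beta\sum_pf(y_p))$. The $\beta$-derivative of the logarithm of its partition function is $|\cP|\,\E f(y_p)\le|\cP|\,\E y_p$. It therefore suffices to prove that $\E y_p\to0$, uniformly in $L$ and $\beta\in[0,B]$.

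For this part, give $\g\subset\mathfrak u(N)$ the inner product $\langle X,Y\rangle=\Re\tr X^*Y$. An orthonormal basis then satisfies $\sum_aX_a^2=-n$. Fix a link $\ell$ of $p$. For each plaquette $q$ containing $\ell$, start the product $U_q$ with $U_\ell$. Let $\nabla$ and $\Delta$ be the gradient and Laplacian for the variations $U_\ell\mapsto e^{sX}U_\ell$.

Set $W_q:=\bar u_qU_q$. The matrix $W_q^*-W_q$ belongs to $\g$. For $SU(N)$ this holds because $\tr W_q$ is real, and for the other groups because $u_q$ is real. Differentiating, we find
\begin{gather*}
\nabla y_q=W_q^*-W_q,\qquad
\langle\nabla y_p,\nabla y_q\rangle=2\Re\tr(W_p^*W_q-W_pW_q),\\
\Delta y_p=-2ny_p+2\sum_a|\tr X_aU_p|^2\le-2ny_p+2 .\end{gather*}
The last step is Bessel's inequality. Integration by parts gives
\[
\E\Delta y_p+\beta\sum_{q\ni\ell}\E\big[f'(y_q)\langle\nabla y_p,\nabla y_q\rangle\big]=0 .
\]
Define $\xi_p:=|\tr U_p^2|$, and $\xi_q:=|\tr U_p^*U_q|+|\tr U_pU_q|$ for $q\ne p$. Then
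\begin{equation}\label{eq:SD}
n\,\E y_p\le1+\beta\,\E y_p+\beta\sum_{q\ni\ell}\E\big[|u_pu_q|\,\xi_q\big].
\end{equation}

Pick a link of $p$ other than $\ell$. It lies in no other plaquette containing $\ell$. Given all the other links, its density is at most $e^{4dnt_1}$. If it were Haar distributed, then so would be $U_p$, and also $U_p^*U_q$ and $U_pU_q$ for $q\ne p$. By \eqref{eq:conc}, the probability that $\xi_q>2\eta$ is at most $2e^{4dnt_1-a_0\eta^2n}=o(1)$.

Since $|u_pu_q|\le(y_p+y_q)/2$ and $\E y_q=\E y_p$ by symmetry, each term of the sum in \eqref{eq:SD} is at most $2\eta\,\E y_p+o(1)$. There are fewer than $2d$ terms, and $\beta\le(1-\epsilon_0)n$. Dividing \eqref{eq:SD} by $n$ gives $(\epsilon_0-4d\eta)\,\E y_p\le o(1)$. As $4d\eta=\epsilon_0/2$, this completes the proof.
\end{proof}

\end{document}
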